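\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Spc}{\mathrm{Spc}_{\bullet}}
\newcommand{\spt}{\mathrm{Spt}_{T}}
\newcommand{\sspt}{\mathrm{Spt}^{\Sigma}_{T}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\Qsst}{\mathcal{Q}^{\mathrm{sst}}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
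\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\ihom}{\mathbf{hom}}
\newcommand{\Dtop}{\Delta^{\bullet}_{top}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The motivic detection functor as a left adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heller's theorem that Shipley's detection functor extends to motivic symmetric spectra. The point is that, on homotopy categories, this functor has a right adjoint with values in $\Omega_T$-spectra. The associated fibrant replacement functor is lax monoidal. Contrary to the original statement it cannot be lax symmetric monoidal, but a change of indexing categories makes it so, at the cost of level zero only. As an application we recover the commutative strict ring spectra which represent morphic cohomology, semi-topological $K$-theory and semi-topological cobordism.
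\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Symmetric spectra provide stable motivic homotopy theory with a strictly associative and commutative smash product. The price is that their stable equivalences cannot be read off from the underlying spectra, and that the usual stabilization formula does not produce fibrant replacements. In topology, Shipley \cite{Shi00} dealt with both problems by means of a homotopy colimit over the category $\II$ of finite sets and injections. The motivic form of her \emph{detection functor} is
$$
DX=\hocolim_{\kk\in\II}\Omega_T^{k}\LL\Sigma_T^{\infty}X_k ,
$$
where $\LL$ is a levelwise fibrant replacement. The main theorem of Heller's paper \cite[Theorems 3.4 and 3.5]{Hel13} says that the underlying spectrum of $DX$ has the correct homotopy type, and that $\LL D^2$ is a fibrant replacement functor compatible with products. He uses it to construct strict ring spectra representing semi-topological cohomology theories.

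Our purpose is to give a simpler proof, for the same functor and under the same hypotheses. The essential step is that $D$ turns stable equivalences of symmetric spectra into stable equivalences of underlying spectra. Shipley and Heller both argue by cell induction. This requires an explicit set of generating trivial cofibrations, a calculation of $D$ on free symmetric spectra, and gluing lemmas to control $D$ along cell attachments. None of these appears below. Once $T$ has been inverted, a symmetric spectrum $(Y_k)$ carries the same information as the $\II$-diagram $(\Omega^k_TY_k)$. Thus, on homotopy categories, $D$ is the left adjoint $\Sigma^\infty_T$, followed by an equivalence, followed by the left adjoint $\hocolim_\II$. The composite of the right adjoints takes values in $\Omega_T$-spectra, and the essential step follows by Yoneda's lemma. Semistability of $DX$, for which \cite{Hel13} invokes a criterion from \cite{RSO10}, is then a formal consequence. Beyond the existence of the model structures, we use two standard facts about \emph{nonsymmetric} spectra, recalled in Theorem \ref{thm:jardine}; both are also used in \cite{Hel13}. We do not assume the Quillen equivalence between spectra and symmetric spectra.

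Several ingredients are borrowed. Lemma \ref{lem:smith} is due to J.~Smith, and the comparison functor $M$ is Shipley's. Our proofs of parts (2) and (4) of Theorem \ref{thm:main} follow \cite{Shi00,Hel13}. The adjunction between $\II$-spaces and symmetric spectra is studied by Sagave--Schlichtkrull \cite{SS12}. Its analogue for chain complexes, where suspension is invertible, occurs in work of Shipley \cite{Shi07} and Richter--Shipley \cite{RS17}. Symmetric spectra of spectra were used for comparison purposes by Hovey \cite{Hov01}. The contribution here is to put these two devices in place of the cell induction.

One clause of the original theorem has to be corrected. It is asserted in \cite[Theorem 3.5]{Hel13} that $D$ and $\LL D^2$ are lax \emph{symmetric} monoidal. This is false: by an argument of Lewis \cite{Lew91}, no fibrant replacement functor over $\C$ has that property (Proposition \ref{prop:lewis}). In Theorem \ref{thm:products} we prove both of the statements which survive. The functor $\LL D^2$ is a lax monoidal fibrant replacement, and a variant of it is lax symmetric monoidal and is a fibrant replacement in all positive levels. The variant is obtained by applying the rectification of Schlichtkrull--Solberg \cite{SS16} to $\II$. For orthogonal spectra a functor of this kind was given by Kro \cite{Kro07}. Positive fibrant models of commutative motivic ring spectra also result from the model structures of \cite{Hor13,PS19}, which we do not need.

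Positive levels suffice for Heller's application. In Theorem \ref{thm:rings} we obtain commutative strict ring spectra representing morphic cohomology \cite{FL92}, semi-topological $K$-theory \cite{FW02} and semi-topological cobordism. Representability without products was also proved by Krishna--Park \cite{KP13}, and like them we work with presheaves of spectra. We do not revisit the subsequent calculations of \cite{Hel13} concerning these theories.

Section \ref{sec:prelim} collects the background. The detection theorem is proved in Section \ref{sec:detect}, products are treated in Section \ref{sec:products}, and Section \ref{sec:sst} contains the application.

\textbf{Notation:} The objects of $\II$ are the sets $\kk=\{1,\dots,k\}$, $k\geq 0$, and $\N\subseteq\II$ is the subcategory of standard inclusions. For a finite set $A$, we let $T^A$ be the $A$-fold smash power of $T$ and put $\Omega^A_T=\ihom(T^A,-)$. Square brackets denote morphisms in a homotopy category. References to \cite{Hel13} are to the arXiv version.

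\section{Preliminaries}\label{sec:prelim}
Fix a Noetherian scheme $S$ of finite Krull dimension. The category $\Spc(S)$ of based simplicial presheaves on $\Sm/S$ carries the flasque motivic model structure \cite{Isa05}, and $T$ is any cofibrant object equivalent to $(\P^1,\infty)$.

\subsection{Motivic spectra}
Motivic equivalences are preserved by smash products, wedges, filtered colimits and diagonals of simplicial objects. Between fibrant spaces they are schemewise equivalences. As in \cite{Hel13}, we fix the lax symmetric monoidal fibrant replacement $\id\to\LL$ on $\Spc(S)$ of \cite[Lemma 2.2]{RSO10}. It acts levelwise on spectra of every kind, through the maps $\LL K\wedge K'\to\LL K\wedge\LL K'\to\LL(K\wedge K')$.

We give the categories $\spt(S)$ of spectra and $\sspt(S)$ of symmetric spectra the stable model structures of \cite{Hov01}. Each is a left Bousfield localization of the projective level structure, and its fibrant objects are the levelwise fibrant $\Omega_T$-spectra. In particular, a stable equivalence between fibrant objects is a level equivalence. Moreover, if $Y$ is fibrant, then the functor $[-,Y]_{\lev}$ of maps in the level homotopy category inverts stable equivalences.

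For a motivic space $K$, the spectra $E\wedge K$ and $\ihom(K,E)$ are formed levelwise, with structure maps which leave the $K$-coordinate alone. This convention applies also when $K=T$.

\begin{theorem}[{\cite[Sections 2.3 and 3.4]{Jar00}}]\label{thm:jardine}
The following hold in $\spt(S)$.
\begin{enumerate}
\item A map $E\to E'$ of levelwise fibrant spectra is a stable equivalence if and only if $\colim_k\Omega_T^kE_{n+k}\to\colim_k\Omega_T^kE'_{n+k}$ is a schemewise equivalence for all $n$.
\item The pair $(-\wedge T,\Omega_T)$ is a Quillen equivalence. For any $E$ and any levelwise fibrant $E'$, a map $E\wedge T\to E'$ is a stable equivalence if and only if its adjoint $E\to\Omega_TE'$ is one.
\end{enumerate}
\end{theorem}

The usual cofibrancy and stable fibrancy conditions are absent from (2) because $-\wedge T$ preserves level equivalences and $\Omega_T$ commutes up to equivalence with the colimits in (1). Jardine works with a particular $T$, but neither statement is affected by passing to an equivalent cofibrant space. Note that $-\wedge T$ preserves all stable equivalences. Also, by (1), a \emph{positive level equivalence}, meaning a map which is a motivic equivalence in each level $n\geq1$, is a stable equivalence in $\spt(S)$.

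Let $U\colon\sspt(S)\to\spt(S)$ be the forgetful functor, and let $X\to X^{\fib}$ be any functorial stably fibrant replacement in $\sspt(S)$.

\begin{definition}
We call $f$ a \emph{$U$-equivalence} when $Uf$ is a stable equivalence, and we call $X$ \emph{semistable} when $X\to X^{\fib}$ is a $U$-equivalence.
\end{definition}

It is convenient to index symmetric spectra on all finite sets. A symmetric spectrum $Y$ then consists of objects $Y(B)$ and, for each injection $\beta\colon B\to C$, a map $Y(B)\wedge T^{C-\beta B}\to Y(C)$, compatibly with identities and composition. The objects $Y(B)$ may be motivic spaces or may themselves be spectra. In either case we obtain an $\II$-diagram
$$
(\Omega^\bullet Y)(B)=\Omega_T^BY(B),
$$
in which $\beta$ acts by the adjoint of
$$
\Omega_T^BY(B)\wedge T^C\cong\Omega_T^BY(B)\wedge T^B\wedge T^{C-\beta B}\to Y(B)\wedge T^{C-\beta B}\to Y(C).
$$
The shift $\sh^AY$ is the symmetric spectrum $B\mapsto Y(B\sqcup A)$.

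\subsection{Homotopy colimits}
By $\hocolim_JZ$ we mean the diagonal of the simplicial object $q\mapsto\bigvee_{j_0\to\cdots\to j_q}Z(j_0)$. It is computed levelwise and schemewise, and it preserves level equivalences. Since cofibrant replacements of spectra are level equivalences, it represents the derived colimit of every diagram of spectra. We use the standard properties of homotopy cofinal functors and homotopy Kan extensions; see \cite{BK72,Hir03}.

\begin{lemma}[J.~Smith, see {\cite[Proposition 2.2.9]{Shi00}}]\label{lem:smith}
Let $F\to G$ be a map of $\II$-diagrams of based simplicial sets. If it induces a weak equivalence on $\colim_\N$, then it induces one on $\hocolim_\II$.
\end{lemma}
\begin{proof}
We recall the argument. Enlarge $\II$ to a category of injections $\II_\omega$ by adding the object $\omega=\{1,2,\dots\}$, and let $\bar F$ be the homotopy left Kan extension of $F$. The full subcategory $\mathcal{E}$ on $\omega$ is homotopy cofinal in $\II_\omega$. Indeed, $W/\mathcal{E}$ is equivalent to the category of injections of $W$ into countably infinite sets $V$, which is contracted by $V\to V\sqcup\omega\leftarrow W\sqcup\omega$. Hence $\hocolim_\II F\simeq\hocolim_{\mathcal E}\bar F(\omega)$, naturally in $F$. Finally, $\II/\omega$ is equivalent to the directed set of finite subsets of $\omega$, so $\bar F(\omega)\simeq\colim_\N F$, again naturally.
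\end{proof}

\section{The detection theorem}\label{sec:detect}
For $X$ in $\sspt(S)$ and finite sets $A$ and $B$, put
$$
\DD_X(B,A)=\Omega_T^B\LL\big(X(B)\wedge T^A\big),\qquad \MM_X(B,A)=\Omega_T^B\LL X(B\sqcup A).
$$
These are symmetric spectra in the variable $A$. In the variable $B$ they are the $\II$-diagrams $\Omega^\bullet\LL(X\wedge T^A)$ and $\Omega^\bullet\LL\,\sh^AX$, and the two structures commute.

\begin{definition}
The symmetric spectra $DX$ and $MX$ are given by
$$
DX(A)=\hocolim_{B\in\II}\DD_X(B,A),\qquad MX(A)=\hocolim_{B\in\II}\MM_X(B,A).
$$
\end{definition}

Thus $D$ is the functor of \cite[Definition 3.1]{Hel13}. The structure maps $X\wedge T^A\to\sh^AX$ induce a map $DX\to MX$, and the object $B=\emptyset$ gives a map $X\to MX$. We therefore have a natural zig-zag
\begin{equation}\label{eqn:zigzag}
DX\longrightarrow D(X^{\fib})\longrightarrow M(X^{\fib})\longleftarrow X^{\fib}.
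\end{equation}
The heart of the matter is the following representability statement.

\begin{proposition}\label{prop:adjoint}
For each $E$ in $\spt(S)$ there is a stably fibrant symmetric spectrum $\Psi E$ and a bijection
$$
[UDX,E]\cong[X,\Psi E]_{\lev}
$$
which is natural in $X$.
\end{proposition}
\begin{proof}
Write $\CC=\spt(S)$, with its stable model structure, and let $\BB$ be the category of symmetric spectra in $\CC$. Give $\CC^\II$ and $\BB$ the projective model structures, whose weak equivalences and fibrations are those of $\CC$ at each finite set $B$; see \cite[Theorem 11.6.1]{Hir03} and \cite[Section 8]{Hov01}. There are adjunctions
$$
\Sigma_T^\infty\colon\sspt(S)_{\lev}\rightleftarrows\BB:\Ev_0,
\qquad
\Phi\colon\CC^\II\rightleftarrows\BB:\Omega^\bullet .
$$
The first applies the suspension spectrum and zeroth space functors at each $B$. In the second, $(\Phi Z)(B)=Z(B)\wedge T^B$, and the structure map for $\beta\colon B\to C$ is $Z(\beta)$ smashed with the isomorphism $T^B\wedge T^{C-\beta B}\cong T^C$.

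Both pairs are Quillen pairs, since they are so at each $B$, and both left adjoints preserve all weak equivalences. By Theorem \ref{thm:jardine}(2), applied at each $B$, the second pair is a Quillen equivalence. The same theorem shows that, for $Z=\Omega^\bullet\LL\Sigma_T^\infty X$, the counit $\Phi Z\to\LL\Sigma_T^\infty X$ is a weak equivalence. By definition $UDX=\hocolim_\II Z$.

Let $cE$ be the constant $\II$-diagram at $E$. Choose a fibrant replacement $\Phi cE\to Y$ in $\BB$, and set $\Psi E=\Ev_0Y$. Then
$$
[UDX,E]_{\CC}\cong[Z,cE]_{\CC^\II}\cong[\Phi Z,\Phi cE]_{\BB}\cong[\Sigma_T^\infty X,Y]_{\BB}\cong[X,\Psi E]_{\lev},
$$
naturally in $X$.

The structure maps of $\Phi cE$ are isomorphisms, so each $Y_k\wedge T\to Y_{k+1}$ is a stable equivalence in $\CC$. By Theorem \ref{thm:jardine}(2), so is $Y_k\to\Omega_TY_{k+1}$. This is a map of fibrant spectra and hence a level equivalence. Passing to zeroth spaces shows that $\Psi E$ is a levelwise fibrant $\Omega_T$-spectrum.
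\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be an object and $f$ a morphism of $\sspt(S)$.
\begin{enumerate}
\item The symmetric spectrum $DX$ is semistable.
\item When $f$ is a $U$-equivalence, $Df$ is a level equivalence.
\item When $f$ is a stable equivalence, $Df$ is a $U$-equivalence.
\item The three maps in \eqref{eqn:zigzag} are $U$-equivalences. The last two are level equivalences.
\end{enumerate}
Moreover, the converse of (3) holds, and every $U$-equivalence is a stable equivalence.
\end{theorem}

We have kept the numbering of \cite[Theorem 3.4]{Hel13}, but (1) is proved last.

\smallskip
\textit{Proof of (2).}
Put $HX=\hocolim_\II\Omega^\bullet\LL X$. By Theorem \ref{thm:jardine}(1) and Lemma \ref{lem:smith}, the functor $H$ takes $U$-equivalences to schemewise equivalences. Now $Df(A)=H(f\wedge T^A)$, and $f\wedge T^A$ is a $U$-equivalence if $f$ is.

\smallskip
\textit{Proof of (3).}
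Since $\Psi E$ is stably fibrant, $[f,\Psi E]_{\lev}$ is a bijection. By Proposition \ref{prop:adjoint}, $[UDf,E]$ is a bijection for every $E$. Hence $UDf$ is a stable equivalence.

\smallskip
\textit{Proof of (4).}
The first map is covered by (3). Write $Y=X^{\fib}$. The map $Y\wedge T^A\to\sh^AY$ is adjoint to a level equivalence, so it is a $U$-equivalence by Theorem \ref{thm:jardine}(2). Applying $H$ shows that $DY(A)\to MY(A)$ is an equivalence. Next, the maps $Y(A)\to\MM_Y(B,A)$ are equivalences, and they form a map out of the constant diagram. They therefore induce an equivalence $Y(A)\wedge(N\II)_+\to MY(A)$. The nerve $N\II$ is contractible because $\II$ has an initial object, so $Y\to MY$ is a level equivalence.

\smallskip
\textit{Proof of (1) and of the last assertion.}
Suppose that $Df$ is a $U$-equivalence; by (2), this holds whenever $f$ is one. By (4), $f^{\fib}$ is a $U$-equivalence between fibrant spectra. So $f^{\fib}$ is a level equivalence and $f$ is a stable equivalence. It follows by two-out-of-three that the source of a $U$-equivalence is semistable if and only if its target is. Fibrant spectra are semistable, so (4) implies (1).
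\qed

\section{Products}\label{sec:products}
We first explain why symmetry and fibrancy cannot both be had in level zero. The argument is that of Lewis \cite{Lew91}.

\begin{proposition}\label{prop:lewis}
No commutative monoid in $\sspt(\C)$ is both stably fibrant and isomorphic in $\SH(\C)$ to the sphere spectrum $\Sph$. Consequently $\sspt(\C)$ has no lax symmetric monoidal fibrant replacement functor.
\end{proposition}
\begin{proof}
Suppose that $E$ is such a monoid. Then $P=E_0(\spec\C)$ is a commutative simplicial monoid, so the component of its unit is weakly equivalent to a product of Eilenberg--Mac\,Lane spaces \cite[Corollary 4K.7]{Hat02}. On the other hand, $P$ is the derived space of self-maps of $\Sph$. It is therefore a loop space, and all of its components are equivalent. Hence composition with the Hopf map $S^3\to S^2$ is zero on $\pi_2P$ at the base point. But this operation takes $\eta^2$ to $\eta^3$, where $\eta$ is the topological Hopf class, and $\eta^3$ is nonzero because its complex realization is nonzero. The second statement follows because lax symmetric monoidal functors preserve commutative monoids.
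\end{proof}

For $D$ the source of the trouble is that concatenation $\II\times\II\to\II$ is commutative only up to isomorphism. Following \cite[Section 7]{SS16}, we let the indexing category depend on the level. For a finite set $A$, let $\II_A$ be the category whose objects are the families $k=(k_a)_{a\in A}$ of nonnegative integers, and whose morphisms $k\to l$ are \emph{all} injections $|k|\to|l|$, where
$$
|k|=\{(a,j)\mid a\in A,\ 1\leq j\leq k_a\}.
$$
An injection $\alpha\colon A\to A'$ extends $k$ by zero to a family $\alpha_!k$, and gives a bijection $|k|\cong|\alpha_!k|$, $(a,j)\mapsto(\alpha a,j)$. This defines functors $\alpha_!\colon\II_A\to\II_{A'}$. Both the functors and the bijections are strictly compatible with composition.

\begin{definition}
Set
$$
D^+X(A)=\hocolim_{k\in\II_A}\DD_X(|k|,A),\qquad M^+X(A)=\hocolim_{k\in\II_A}\MM_X(|k|,A).
$$
The structure map for $\alpha$ is induced by the functor $\alpha_!$, the bijections $|k|\cong|\alpha_!k|$ in the first variable, and the structure map for $\alpha$ in the second variable.
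\end{definition}

As before there are natural maps $D^+X\to M^+X\leftarrow X$, the second coming from the object $k=0$.

\begin{theorem}\label{thm:products}
Put $R=\LL DD$ and $R^+=\LL D^+D^+$.
\begin{enumerate}
\item The functors $D$ and $R$ are lax monoidal. The functors $D^+$ and $R^+$ are lax symmetric monoidal.
\item For every $X$, the spectrum $RX$ is stably fibrant. The spectrum $R^+X$ is levelwise fibrant, and $R^+X\to(R^+X)^{\fib}$ is a positive level equivalence.
\item Each of these four functors is joined to the identity by a natural zig-zag of stable equivalences. The resulting isomorphisms in $\SH(S)$ respect products and units.
\end{enumerate}
\end{theorem}

\textit{Proof of (1).}
Smashing loops together, and using the monoidal structure of $\LL$ and the universal maps $X(B)\wedge Y(B')\to(X\wedge Y)(B\sqcup B')$, we obtain pairings
\begin{equation}\label{eqn:pairing}
\DD_X(B,A)\wedge\DD_Y(B',A')\to\DD_{X\wedge Y}(B\sqcup B',A\sqcup A').
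\end{equation}
They are compatible with injections in all four variables, associative, and unital for $T^A\to\LL T^A=\DD_{\Sph}(\emptyset,A)$. Since $\LL$ is symmetric, interchanging the two factors corresponds to applying the twists of $X\wedge Y$, $B\sqcup B'$ and $A\sqcup A'$ simultaneously.

Diagonals commute with smash products, so there is an associative and symmetric isomorphism $\hocolim_JF\wedge\hocolim_{J'}F'\cong\hocolim_{J\times J'}F\wedge F'$. Together with \eqref{eqn:pairing} and the strictly associative and unital concatenation $\II\times\II\to\II$, it makes $D$ lax monoidal.

For $D^+$ we use instead the juxtaposition functors $\II_A\times\II_{A'}\to\II_{A\sqcup A'}$, for which $|k\sqcup k'|=|k|\sqcup|k'|$. They are associative, unital, and natural for injections in $A$ and $A'$. If $\tau\colon A\sqcup A'\to A'\sqcup A$ is the twist, then $\tau_!(k\sqcup k')$ is \emph{equal} to $k'\sqcup k$, likewise on morphisms, and the accompanying bijection is the twist of $|k|\sqcup|k'|$. The symmetry of \eqref{eqn:pairing} therefore says exactly that $D^+$ is lax symmetric monoidal. The claims for $R$ and $R^+$ follow by composition.

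The same formulas apply to $M$ and $M^+$, and they show that $D\to M\leftarrow\id$ and $D^+\to M^+\leftarrow\id$ are monoidal transformations.

\smallskip
\textit{Proof of (2).}
If $Y$ is semistable, then \eqref{eqn:zigzag} for $Y$ consists of level equivalences, by Theorem \ref{thm:main}(2) and (4). Taking $Y=DX$, we see that the levelwise fibrant spectrum $RX$ is level equivalent to a fibrant one. So it is fibrant.

The lexicographic order on $|k|$ defines functors $\II_{\nn}\to\II$, $k\mapsto k_1+\dots+k_n$. They are compatible with the standard inclusions $\nn\subseteq\mathbf{n+1}$, and they are equivalences of categories for $n\geq1$. They thus induce natural positive level equivalences $UD^+X\to UDX$ and $UM^+X\to UMX$, compatible with the maps in \eqref{eqn:zigzag} and its analogue for $D^+$. Hence parts (2)--(4) of Theorem \ref{thm:main} hold for $D^+$ and $M^+$, with positive level equivalences in place of level equivalences. Part (1) follows as before. Taking $Y=D^+X$, we find that $R^+X$ is joined to a fibrant spectrum by positive level equivalences. These are $U$-equivalences, so $(-)^{\fib}$ turns them into level equivalences, and the claim follows by two-out-of-three.

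\smallskip
\textit{Proof of (3).}
It suffices to treat $D$ and $D^+$, and the argument is the same for both. By Theorem \ref{thm:main}, the zig-zag \eqref{eqn:zigzag} consists of stable equivalences. Together with $X\to X^{\fib}$ it defines a natural isomorphism $\theta_X\colon DX\to X$ in $\SH(S)$. Given a pairing $X\wedge Y\to Z$, we must check that $\theta$ identifies it with $DX\wedge DY\to DZ$, both being regarded as maps out of derived smash products.

By naturality we may assume that $X$ and $Y$ are cofibrant and that $Z$ is fibrant. Choose trivial cofibrations $X\to X'$ and $Y\to Y'$ with fibrant targets. The pairing extends over the trivial cofibration $X\wedge Y\to X'\wedge Y'$, so we may assume that all three spectra are fibrant. On fibrant spectra $\theta$ is represented by $D\to M\leftarrow\id$, and these transformations are monoidal. Their compatibility with units, followed by $\Sph\to\Sph^{\fib}$, gives the statement about units.
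\qed

\section{Semi-topological ring spectra}\label{sec:sst}
Now let $S=\spec\C$. We write $\Sch/\C$ for a small category of complex schemes on which the Friedlander--Walker construction is performed. These are the quasi-projective schemes in \cite{FW03} and the separated schemes of finite type in \cite{Hel13}; the argument below reads the same for both.

\subsection{The construction}
For a presheaf $G$ on $\Sch/\C$, let $G(\Delta^d_{top})$ be the filtered colimit of the $G(W)$ over all continuous maps $\Delta^d_{top}\to W(\C)$. Let $|G(\Dtop)|$ denote the diagonal of the resulting simplicial object. We use the recognition principle of Friedlander--Walker \cite[Theorem 2.6]{FW03} in the following form: \emph{if a presheaf of abelian groups $P$ vanishes on smooth schemes, then $P(\Dtop)$ is contractible.} Their hypothesis is satisfied because $P$ has trivial $h$-sheafification, by resolution of singularities.

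Every $W$ in $\Sch/\C$ defines a presheaf on $\Sm/\C$, so we can make the following definition.

\begin{definition}
For $E$ in $\sspt(\C)$, let $G_E(W)=\ihom(W_+,R^+E)$ and $\Qsst E=|G_E(\Dtop)|$.
\end{definition}

The diagonal of $W$ makes $\ihom(W_+,-)$ lax symmetric monoidal. Filtered colimits and diagonals commute with smash products. So $\Qsst$ is lax symmetric monoidal by Theorem \ref{thm:products}(1), and $R^+\to\Qsst$ is a monoidal transformation.

For smooth $X$, let $\Gamma_q(X,E)$ be the derived mapping spectrum from $\Sigma_T^\infty X_+$ to $\Sigma^{2q,q}E$. Thus $\pi_{2q-p}\Gamma_q(X,E)=[X_+,\Sigma^{p,q}E]_{\SH(\C)}$.

\begin{proposition}\label{prop:sst}
Let $G$ be a presheaf of spectra on $\Sch/\C$ whose restriction to smooth schemes is equivalent to $\Gamma_q(-,E)$. Then there is an equivalence
$$
\Gamma_q(X,\Qsst E)\simeq|G(X\times\Dtop)|,
$$
natural in the smooth object $X$ of $\Sch/\C$.
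\end{proposition}
\begin{proof}
Put $G'(W)=\Gamma_q(X,G_E(W))$. As $\Sigma^\infty_TX_+$ is compact, $\Gamma_q(X,-)$ preserves homotopy colimits, and the left side is $|G'(\Dtop)|$.

For smooth $W$, the map $G_E(W)\to\ihom(W_+,(R^+E)^{\fib})$ is a positive level equivalence by Theorem \ref{thm:products}(2), and hence a stable equivalence. So $G_E(W)$ is the derived function spectrum, and $G'$ and $G(X\times-)$ have equivalent restrictions to smooth schemes. Each of them maps to the homotopy right Kan extension of this common restriction, with a cofiber $C$ which is contractible on smooth schemes. By the recognition principle, the skeletal spectral sequence
$$
E^2_{s,t}=\pi_s\big((\pi_tC)(\Dtop)\big)\Longrightarrow\pi_{s+t}|C(\Dtop)|
$$
has trivial $E^2$-term. Thus $|C(\Dtop)|$ is contractible in both cases, which proves the claim.
\end{proof}

\begin{remark}\label{rem:agree}
One can equally form the Kan extension in motivic spectra and test with the functors $\Gamma_q(X,-)$. The same argument then shows that $\Qsst E$ depends, up to stable equivalence, only on the restriction of $G_E$ to smooth schemes. It therefore agrees with the spectrum of the same name in \cite[Section 4.3]{Hel13}, where a $cdh$-fibrant model supplies the values at singular $W$.
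\end{remark}

\subsection{The three theories}
The spectra $\MZ$, $\KGL$ and $\MGL$ have models which are commutative monoids in symmetric spectra; see \cite{RO08}, \cite{RSO10} and \cite{PPR09} respectively. The choice of $T$ in these sources is immaterial. Such a monoid $E$ is a commutative monoid in symmetric sequences equipped with a map $T\to E_1$, so an equivalence $\P^1\to\LL T$ makes $\LL E$ a commutative monoid in symmetric $\P^1$-spectra.

\begin{theorem}\label{thm:rings}
The spectra $\Qsst\MZ$, $\Qsst\KGL$ and $\Qsst\MGL$ are commutative strict ring spectra, and they receive ring maps in $\SH(\C)$ from $\MZ$, $\KGL$ and $\MGL$. For smooth quasi-projective $X$ there are natural isomorphisms
$$
[X_+,\Sigma^{p,q}\Qsst\MZ]\cong L^qH^p(X),\qquad[X_+,\Sigma^{p,q}\Qsst\KGL]\cong K^{\sst}_{2q-p}(X),
$$
and $\Qsst\MGL$ represents semi-topological cobordism.
\end{theorem}
\begin{proof}
The lax symmetric monoidal functor $\Qsst$ preserves commutative monoids. The ring maps are $E\cong R^+E\to\Qsst E$, by Theorem \ref{thm:products}(3).

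For $\MZ$ and $q\geq0$, let $G$ be the Eilenberg--Mac\,Lane spectrum of the Suslin complex $C_*z_{equi}(\A^q,0)$ of equidimensional cycles. It restricts to $\Gamma_q(-,\MZ)$ on smooth schemes \cite[Lectures 16--19]{MVW06}, and $\pi_{2q-p}|G(X\times\Dtop)|=L^qH^p(X)$ by \cite[Corollary 3.5]{FW03} and \cite[Lemma 1.2]{FW01}. For $q<0$ take $G=*$, so that both sides vanish. For $\KGL$ and any $q$, let $G$ be the connective algebraic $K$-theory spectrum. It restricts to $\Gamma_q(-,\KGL)$ on smooth schemes, and $\pi_n|G(X\times\Dtop)|=K_n^{\sst}(X)$ by definition \cite{FW01,FW03}. In both cases Proposition \ref{prop:sst} gives the stated isomorphism.

Finally, semi-topological cobordism is defined in \cite[Section 5.4]{Hel13} as the theory represented by Heller's $\Qsst\MGL$, so Remark \ref{rem:agree} applies.
\end{proof}

\end{document}
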